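# A short proof of the central limit theorem for U-statistics of block maxima

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bücher and Staud proved that U-statistics of disjoint and sliding block maxima of a β-mixing time series are asymptotically normal, and that sliding blocks never give the larger variance. We give a short, self-contained proof. One computation with the characteristic function treats both block schemes and kernels of every order. It uses no Hoeffding decomposition of the statistic, no coupling and no big-block/small-block construction. The proof needs weaker hypotheses than the original. It also shows that the variance inequality is strict unless both variances vanish.

## 1. The theorem

Operations on vectors are componentwise. Let $(X_j)_{j\in\mathbb Z}$ be strictly stationary in $\mathbb R^d$. Its mixing coefficient $\beta(k)$ is the total variation distance between the joint law of $(X_j)_{j\le0}$ and $(X_j)_{j\ge k}$ and the product of their laws.

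Let $r=r_n\to\infty$ and $m=\lfloor n/r\rfloor\to\infty$. For normalising vectors $a_r>0$ and $b_r$, put
$$M_j=\max(X_j,\dots,X_{j+r-1}),\qquad Z_j=(M_j-b_r)/a_r .$$
The set of starting points is
$$I=\{1,r+1,\dots,(m-1)r+1\}\quad\text{or}\quad I=\{1,\dots,n-r+1\},$$
for disjoint blocks (db) and sliding blocks (sb) respectively. Write $N=|I|$. For a symmetric measurable kernel $h:(\mathbb R^d)^p\to\mathbb R$, define
$$U=\binom Np^{-1}\sum_{j_1<\dots<j_p\text{ in }I}h(M_{j_1},\dots,M_{j_p}).$$
Let $\theta_r$ and $\vartheta_r$ be the means of $h$ at $p$ independent copies of $M_1$ and of $Z_1$, respectively. We use the following assumptions.

**(A1) Domain of attraction.** As $r\to\infty$, $Z_1$ converges in law to an extreme-value distribution $G$ with standard GEV margins of shapes $\gamma\in\mathbb R^d$. For every $s>0$,
$$a_{\lfloor rs\rfloor}/a_r\to s^\gamma,\qquad (b_{\lfloor rs\rfloor}-b_r)/a_r\to(s^\gamma-1)/\gamma,$$
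where the last expression is $\log s$ in coordinates with shape zero.

**(A2) Equivariance.** For all $a>0$ and $b\in\mathbb R^d$ there are numbers $f(a,b)>0$ and $\ell(a,b)$ such that
$$h\Big(\frac{x_1-b}a,\dots,\frac{x_p-b}a\Big)=\frac{h(x_1,\dots,x_p)}{f(a,b)}-\ell(a,b)\quad\text{for all }x_1,\dots,x_p .$$

**(A3) Moments.** For some $q>2$, the moments $E|h(Z_{j_1},\dots,Z_{j_p})|^q$ are bounded uniformly in $j_1<\dots<j_p$ and large $n$. The same holds when the arguments are independent copies of $Z_1$.

**(A4) Mixing.** $\sqrt m\,\beta(r)^{1-1/q}\to0$.

**(A5) Continuity.** The kernel $h$ is continuous $G^{\otimes p}$-almost everywhere.

If $Y\sim G$, max-stability says that $s^\gamma Y+(s^\gamma-1)/\gamma$ has distribution function $G^s$. For $0\le\xi\le1$ put
$$G_\xi(x,y)=G(x)^\xi\,G(y)^\xi\,G(x\wedge y)^{1-\xi},$$
with $0^0=1$, and put $G_\xi=G_1$ for $\xi>1$. For $0<\xi<1$,
$$(A\vee B,\;A'\vee B)\sim G_\xi\quad\text{if }A,A'\sim G^\xi\text{ and }B\sim G^{1-\xi}\text{ are independent.}\tag{1}$$
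Finally, let
$$\vartheta=\int h\,dG^{\otimes p},\qquad h_1(x)=\int h(x,\cdot)\,dG^{\otimes(p-1)}-\vartheta,\qquad c(\xi)=\int h_1(x)h_1(y)\,dG_\xi(x,y),$$
$$\sigma_{\rm db}^2=p^2c(0),\qquad \sigma_{\rm sb}^2=2p^2\int_0^1c(\xi)\,d\xi .$$

**Theorem.** *Under (A1)–(A5),*
$$\frac{\sqrt m\,(U-\theta_r)}{f(a_r,b_r)}\Rightarrow\mathcal N(0,\sigma^2),$$
*where $\sigma^2=\sigma^2_{\rm db}$ for disjoint blocks and $\sigma^2=\sigma^2_{\rm sb}$ for sliding blocks. Moreover $\sigma^2_{\rm sb}\le\sigma^2_{\rm db}$, with equality only if both are zero.*

## 2. Previous work and what is new

**The known result.** Bücher and Staud [1, Theorem 3.5] proved the convergence and the non-strict inequality for $p=2$, and remarked that higher orders could be treated similarly. They assume (A1)–(A3), continuous margins, and the following:

- $m^{1+\omega}\beta(r)\to0$ for some $\omega>2/(q-2)$;
- two α-mixing rate conditions along an auxiliary sequence of order $o(r)$;
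- $h$ is Lebesgue-almost everywhere continuous and bounded on compact sets.

Section 6 derives their theorem from ours.

Empirical means of sliding maxima were treated earlier in [3, 4, 5]. The variance inequality in [1] is taken from [5, Lemma A.10]. For $d=1$, a second proof and a criterion for equality were given in [2], by computing the maximal correlation of the Marshall–Olkin law. Strict inequality was known for particular kernels [1, 4].

The general limit theorems of Yoshihara [6] and Giraudo [7] concern a fixed β-mixing sequence and use the Hoeffding decomposition. Mikhailov and Mezhennaya [8] treat triangular arrays by the method of moments, but require bounded kernels and faster mixing. I know of no proof of the full theorem of [1] other than the original.

**What is new.** The main contribution is the proof. The table shows what it replaces.

| Task | In [1] | Here |
|---|---|---|
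| Nonlinear part | Hoeffding decomposition and Berbee's coupling | Never separated out |
| Normality, disjoint blocks | Reduction to independent blocks (Lemmas 8.3–8.5) and Lyapunov's theorem | Equation (7) |
| Normality, sliding blocks | A second limit theorem, with big and small blocks (Theorem 8.7) | The same equation (7) |
| Convergence of the projected kernel | Truncation, extended continuous mapping and Wichura's theorem (Lemma 8.2) | Not needed |
| Variance inequality | Imported from [5] | Identity (9) |

The statement also improves. It covers every order $p$. The α-mixing rates and local boundedness are dropped. The condition $m\beta(r)=O(1)$ suffices for every $q>2$. The variance inequality is strict for every non-degenerate kernel, in every dimension.

**Sources of the ideas.** The differential equation for the characteristic function is the method of Stein [9] and Tikhomirov [10]. We use two levels of neighbourhoods, as in [11]. U-statistics are viewed as locally dependent sums over tuples in [8, 12]. Lemma 1 is a form of Yoshihara's inequality [6]; compare [8, Lemma 2]. Lemma 2 is known [1, 3, 4] and uses Leadbetter's device of shortening intervals [13]. Writing the covariance of projections as the mean of a product of two kernels goes back to Hoeffding [14]. The representation (1) is used for $d=1$ in [2].

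None of these results is assumed below. We use only textbook facts about integration and weak convergence.

## 3. Two lemmas

Throughout, $n$ is large and $C$ denotes constants that do not depend on $n$ or on any indices.

Call $j,k\in I$ *near* if $|j-k|<2r$. In particular, each index is near itself. Blocks whose starting points are not near are separated by a time lag greater than $r$.

**Lemma 1 (decoupling).** *Let $J_0,\dots,J_k\subset I$ satisfy $|J_1|+\dots+|J_k|\le2p$, and suppose that indices from different sets are never near. Let $P$ be the joint law of the vectors $(Z_j)_{j\in J_l}$, $0\le l\le k$, and let $P^*$ be the product of their laws. If $s>1$ and $F$ has norm at most $K$ in both $L^s(P)$ and $L^s(P^*)$, then*
$$\Big|\int F\,dP-\int F\,dP^*\Big|\le CK\beta(r)^{1-1/s}.$$

*Proof.* List $\bigcup_lJ_l$ in increasing order and cut it into maximal runs lying in a single $J_l$. There are at most $4p+1$ runs, and their observations are separated by lags greater than $r$. Splitting off the last run repeatedly shows that the joint law of any selection of runs is within $4p\beta(r)$ of the product of their laws.

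Apply this to all the runs, and then to the runs of each $J_l$. Both $P$ and $P^*$ are thus within $C\beta(r)$ of the law that makes all runs independent. So the measure $|P-P^*|$ has mass at most $C\beta(r)$. It is also dominated by $P+P^*$. Hölder's inequality applied to $\int|F|\,d|P-P^*|$ gives the claim. ∎

**Lemma 2 (overlapping maxima).** *For every $\xi\ge0$, $(Z_1,Z_{1+\lfloor r\xi\rfloor})\Rightarrow G_\xi$.*

*Proof.* If $J$ is an integer interval with $|J|/r\to s>0$, then
$$\Pr(X_j\le a_rz+b_r\text{ for all }j\in J)\to G(z)^s.\tag{2}$$
For $|J|=\lfloor rs\rfloor$ this is (A1) together with max-stability. The general case follows by monotonicity in $|J|$ and continuity in $s$.

The case $\xi=0$ is (A1). For $0<\xi<1$, the event $\{Z_1\le x,\ Z_{1+\lfloor r\xi\rfloor}\le y\}$ is the intersection of three events of type (2) on disjoint intervals, with
$$(s,z)=(\xi,x),\quad(1-\xi,x\wedge y),\quad(\xi,y).$$
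For $\xi\ge1$ there are two such events, with $(s,z)=(1,x)$ and $(1,y)$.

Delete the last $\lfloor\sqrt r\rfloor$ points of each interval. This enlarges each event without changing its limiting probability. It therefore changes the probability of the intersection by $o(1)$. The probability of the new intersection factorises up to an error $2\beta(\lfloor\sqrt r\rfloor)$. This error tends to zero, because $\beta$ is non-increasing and $\beta(r_n)\to0$ by (A4). The product of the limits in (2) is $G_\xi(x,y)$. ∎

## 4. Asymptotic normality

### Step 1. Notation

In either scheme, each index is near at most $CN/m$ indices. Among tuples in $I^p$ or $I^{2p}$, it follows that
$$\begin{aligned}&\text{the proportion with a near pair of entries is }O(1/m),\\ &\text{the proportion with two or more near pairs is }O(1/m^2).\end{aligned}\tag{3}$$
For the second bound, note that a second pair always involves a position outside the first.

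Let $\bar h=h-\vartheta_r$. For $u\in I^p$, put $H_u=\bar h(Z_{u_1},\dots,Z_{u_p})$ if no two entries of $u$ are near, and $H_u=0$ otherwise. By (A3), $\|H_u\|_q\le C$. Write $\operatorname{avg}_u$ for the average over $I^p$, and set
$$S=\sqrt m\,\operatorname{avg}_uH_u .$$

By (A2), $(U-\theta_r)/f(a_r,b_r)$ is the average of $\bar h(Z_{u_1},\dots,Z_{u_p})$ over tuples with distinct entries. Hence, by (3) and (A3),
$$\frac{\sqrt m\,(U-\theta_r)}{f(a_r,b_r)}=\frac{N^p}{N(N-1)\cdots(N-p+1)}\,(S+R),\qquad\|R\|_q\le Cm^{-1/2}.$$
It suffices to show that $S\Rightarrow\mathcal N(0,\sigma^2)$.

For a tuple $w$ of at most $2p$ indices, write $v\sim w$ if some entry of $v$ is near some entry of $w$. The part of $S$ near $w$ is
$$T_w=\sqrt m\,\operatorname{avg}_v\mathbf 1\{v\sim w\}H_v,\qquad\text{and}\qquad\|T_w\|_q\le Cm^{-1/2}.\tag{4}$$
The bound is the triangle inequality, since a proportion $O(1/m)$ of the tuples $v$ contribute. The rest, $S-T_w$, depends only on those $Z_j$ for which $j$ is near no entry of $w$.

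### Step 2. The characteristic function

Let $\varphi(t)=Ee^{itS}$ and $\delta=\min(1,q-2)$. All estimates in this step are uniform in $u,v$ and in $t$ from a bounded interval. We first show that
$$E\big[H_ue^{it(S-T_u)}\big]=o(m^{-1/2}),\tag{5}$$
$$E\big[H_uH_ve^{itS}\big]=E[H_uH_v]\,\varphi(t)+o(1).\tag{6}$$

For (5), we may assume that no two entries of $u$ are near. Apply Lemma 1 with $s=q$, with $J_l=\{u_l\}$ for $1\le l\le p$, and with $J_0$ the set of indices near no entry of $u$. Under $P^*$, the variable $H_u$ is centred and independent of $S-T_u$. The left side of (5) is therefore $O(\beta(r)^{1-1/q})$, and (A4) applies.

For (6), let $w=(u,v)$. Apply Lemma 1 with $s=q/2$, with $J_1$ the set of entries of $w$, and with $J_0$ the set of indices near none of them. This gives (6) with $S-T_w$ in place of $S$ on both sides. Since $|e^{itT_w}-1|\le C|T_w|^\delta$, Hölder's inequality and (4) show that restoring $T_w$ costs $O(m^{-\delta/2})$.

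Now expand
$$e^{itS}=e^{it(S-T_u)}+itT_ue^{itS}+O(|T_u|^{1+\delta}).$$
Multiply by $\sqrt m\,H_u$ and take expectations. The first term is $o(1)$ by (5). The last is $O(m^{-\delta/2})$ by Hölder's inequality and (4). Thus
$$\begin{aligned}\varphi'(t)&=i\sqrt m\,\operatorname{avg}_uE\big[H_ue^{itS}\big]\\&=-t\,m\operatorname{avg}_{u,v}\mathbf 1\{u\sim v\}\,E\big[H_uH_ve^{itS}\big]+o(1)\\&=-tV_n\,\varphi(t)+o(1),\end{aligned}\tag{7}$$
where
$$V_n=m\operatorname{avg}_{u,v}\mathbf 1\{u\sim v\}\,E[H_uH_v].$$
The last line of (7) uses (6) and the bound $m\operatorname{avg}_{u,v}\mathbf 1\{u\sim v\}\le C$. The same bound gives $|V_n|\le C$.

By (7), the derivative of $e^{V_nt^2/2}\varphi(t)$ tends to zero uniformly on bounded intervals. Since $\varphi(0)=1$, we get
$$\varphi(t)=e^{-V_nt^2/2}+o(1).$$
By Lévy's continuity theorem, it remains to prove that $V_n\to\sigma^2$.

### Step 3. The variance

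Let $W$ and $W'$ each consist of $p-1$ copies of $Z_1$, all independent of one another and of the time series. Put
$$c_r(k)=E\big[\bar h(Z_1,W)\,\bar h(Z_{1+k},W')\big].$$
By (A3), each factor is bounded in $L^q$. So the product is bounded in $L^{q/2}$, and $|c_r(k)|\le C$.

By (A1), (A3), (A5) and the continuous mapping theorem, $h\in L^q(G^{\otimes p})$ and $\vartheta_r\to\vartheta$. For $k=\lfloor r\xi\rfloor$, Lemma 2 shows that the two argument lists converge jointly in law, each to $G^{\otimes p}$. Continuous mapping and uniform integrability give convergence of the mean of the product. Integrating out the limits of $W$ and $W'$, we obtain
$$c_r(\lfloor r\xi\rfloor)\to c(\xi)\qquad(\xi\ge0).\tag{8}$$
Note that $c(\xi)=0$ for $\xi\ge1$, since $h_1$ is centred under $G$.

By (3), the terms of $V_n$ in which $(u,v)$ has two or more near pairs contribute $O(1/m)$. In each remaining term, the only near pair consists of an entry $j$ of $u$ and an entry $k$ of $v$. Apply Lemma 1, with $s=q/2$, to the set $\{j,k\}$ and the other entries as singletons. By stationarity and the symmetry of $h$,
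$$E[H_uH_v]=c_r(|j-k|)+o(1),$$
uniformly over these terms.

There are $p^2$ choices for the positions of the near pair. For each choice, let the other entries range freely over $I$. By (3), this again changes the total by $O(1/m)$. Therefore
$$V_n=\frac{p^2m}{N^2}\sum_{j,k\in I,\ |j-k|<2r}c_r(|j-k|)+o(1).$$

For disjoint blocks, $N=m$ and the only lags are $0$ and $\pm r$. By (8),
$$V_n=p^2\{c_r(0)+2c_r(r)\}+o(1)\to p^2c(0)=\sigma_{\rm db}^2 .$$
For sliding blocks, $N/(mr)\to1$ and each lag $l$ with $|l|<2r$ occurs $N-|l|$ times. By (8) and bounded convergence,
$$V_n=2p^2\int_0^2c_r(\lfloor r\xi\rfloor)\,d\xi+o(1)\to\sigma_{\rm sb}^2 .$$
This proves the asymptotic normality. ∎

## 5. Comparison of the variances

Fix $0<\xi<1$ and take $A,A',B$ as in (1). Put
$$\psi(A)=E[h_1(A\vee B)\mid A],\qquad\chi(B)=E[h_1(A\vee B)\mid B].$$
Conditioning on $B$ in (1) gives $c(\xi)=E[\chi(B)^2]$. Exchanging the roles of $A$ and $B$ gives $c(1-\xi)=E[\psi(A)^2]$. The two conditional expectations are centred and independent, so
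$$c(0)-c(\xi)-c(1-\xi)=E\Big[\big(h_1(A\vee B)-\psi(A)-\chi(B)\big)^2\Big]\ge0.\tag{9}$$
The left side integrates over $(0,1)$ to $(\sigma_{\rm db}^2-\sigma_{\rm sb}^2)/p^2$. Hence $\sigma_{\rm sb}^2\le\sigma_{\rm db}^2$.

**Strictness.** This part is not needed for the theorem of [1].

First, given $(A,A')$, the event $\{B\ge A\vee A'\}$ has positive probability almost surely. Indeed, $G$ has continuous margins, so each coordinate of $A\vee A'$ lies almost surely below the upper endpoint of the corresponding margin. In law, $B$ is the maximum of $d$ independent vectors with distribution function $G^{(1-\xi)/d}$. With positive conditional probability, the $l$th of these exceeds $A\vee A'$ in coordinate $l$, for every $l$.

Now suppose that $\sigma_{\rm sb}^2=\sigma_{\rm db}^2$. Then (9) vanishes for some $\xi\in(0,1)$. So, almost surely,
$$h_1(A\vee B)-h_1(A'\vee B)=\psi(A)-\psi(A').$$
The left side is zero on $\{B\ge A\vee A'\}$, and the right side depends only on $(A,A')$. Hence $\psi(A)=\psi(A')$ almost surely. These variables are independent and centred, so $\psi(A)=0$. In the same way $\chi(B)=0$. Thus $h_1(A\vee B)=0$ almost surely, and both variances vanish. The Theorem is proved. ∎

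## 6. The statement of Bücher and Staud

Assume the hypotheses of [1, Theorem 3.5], where $p=2$. Their Conditions 2.1, 3.2 and 3.4 give (A1), (A2) and (A3), with $q=2+\nu$. Their Condition 3.1 gives $r\to\infty$, $m\to\infty$ and $m\beta(r)\to0$. This implies (A4), because $1-1/q>1/2$. Writing out their stable tail dependence function $L_\xi$ gives our formula for $G_\xi$, so the variances agree.

It remains to check (A5). They assume continuity Lebesgue-almost everywhere, whereas $G$ may be singular when $d\ge2$. Equivariance closes this gap.

By (A2), the set of continuity points of $h$ is invariant under the maps
$$(x,y)\mapsto\big((x-b)/a,\;(y-b)/a\big).$$
Consider the $2^d$ open sets on which every coordinate of $x-y$ has a prescribed nonzero sign. The maps act transitively on each set: to send $(x,y)$ to $(x',y')$, take $a=(x-y)/(x'-y')$ and $b=x-ax'$.

Each set has positive Lebesgue measure, so it contains a continuity point and hence consists of continuity points. Their union has full $G\otimes G$-measure, because $G$ has continuous margins. This proves (A5), and [1, Theorem 3.5] follows in full. ∎

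## References

1. A. Bücher and T. Staud, Limit theorems for non-degenerate U-statistics of block maxima for time series. *Electron. J. Statist.* 18 (2024), 2850–2885. Numbering follows the preprint arXiv:2308.13761.
2. A. Bücher and T. Staud, On the maximal correlation coefficient for the bivariate Marshall Olkin distribution. arXiv:2409.08661 (2024).
3. A. Bücher and J. Segers, Inference for heavy tailed stationary time series based on sliding blocks. *Electron. J. Statist.* 12 (2018), 1098–1125.
4. A. Bücher and L. Zanger, On the disjoint and sliding block maxima method for piecewise stationary time series. *Ann. Statist.* 51 (2023), 573–598.
5. N. Zou, S. Volgushev and A. Bücher, Multiple block sizes and overlapping blocks for multivariate time series extremes. *Ann. Statist.* 49 (2021), 295–320.
6. K. Yoshihara, Limiting behavior of U-statistics for stationary, absolutely regular processes. *Z. Wahrsch. Verw. Gebiete* 35 (1976), 237–252.
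7. D. Giraudo, Functional central limit theorems for U-statistics of β-mixing data. arXiv:2605.30999 (2026).
8. V. G. Mikhailov and N. M. Mezhennaya, Normal approximation for U- and V-statistics of a stationary absolutely regular sequence. arXiv:1904.06691 (2019).
9. C. Stein, A bound for the error in the normal approximation to the distribution of a sum of dependent random variables. *Proc. Sixth Berkeley Symp. Math. Statist. Probab.* 2 (1972), 583–602.
10. A. N. Tikhomirov, On the rate of convergence in the central limit theorem for weakly dependent random variables. *Theory Probab. Appl.* 25 (1981), 790–809.
11. A. D. Barbour, M. Karoński and A. Ruciński, A central limit theorem for decomposable random variables with applications to random graphs. *J. Combin. Theory Ser. B* 47 (1989), 125–145.
12. M. Janisch and T. Lehéricy, Berry–Esseen-type estimates for random variables with a sparse dependency graph. arXiv:2212.02590 (2022).
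13. M. R. Leadbetter, Extremes and local dependence in stationary sequences. *Z. Wahrsch. Verw. Gebiete* 65 (1983), 291–306.
14. W. Hoeffding, A class of statistics with asymptotically normal distribution. *Ann. Math. Statist.* 19 (1948), 293–325.
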